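\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\jj}{\boldsymbol{j}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\seq}{\mathrm{Seq}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Central elements and nilpotency in type $A$ cyclotomic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, using only the defining relations, of Hoffnung and Lauda's
antigravity bound for the nilpotency of dots in cyclotomic quotients of type $A_\infty$.
\end{abstract}

\section{Introduction}

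Fix a graph $\Gamma$ with vertex set $I$, having no loops or multiple edges. For
$i,j\in I$ the Cartan pairing $i\cdot j$ equals $2$ when $i=j$, equals $-1$ when $i$ and
$j$ are neighbours, and vanishes otherwise. Given $\nu=\sum_i\nu_i\cdot i\in\N[I]$ with
$\sum_i\nu_i=m$, let $\seq(\nu)$ be the set of sequences $\ii=i_1\dots i_m$ containing each
vertex $i$ exactly $\nu_i$ times. The transposition $s_r$ acts on sequences by exchanging
the entries in positions $r$ and $r+1$.

Khovanov and Lauda \cite{KL} and Rouquier \cite{Ro} introduced rings $R(\nu)$ that together
categorify half of the quantum group of $\Gamma$. We work over any commutative ring
$\Bbbk$, for instance $\Z$. The generators of $R(\nu)$ are orthogonal idempotents $1_{\ii}$,
for $\ii\in\seq(\nu)$, with sum $1$, dots $x_1,\dots,x_m$, and crossings
$\delta_1,\dots,\delta_{m-1}$. One pictures $1_{\ii}$ as $m$ vertical strands with colours
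$i_1,\dots,i_m$. Dots commute with each other and with the idempotents. The crossing
$\delta_r$ satisfies $\delta_r1_{\ii}=1_{s_r\ii}\delta_r$, commutes with $x_s$ for
$s\neq r,r+1$, and commutes with $\delta_s$ for $|r-s|>1$. The remaining relations are
\begin{align}
\delta_r^2 1_{\ii}&=
 \begin{cases}
 0&\text{if $i_r=i_{r+1}$,}\\
 1_{\ii}&\text{if $i_r\cdot i_{r+1}=0$,}\\
 (x_r+x_{r+1})1_{\ii}&\text{if $i_r\cdot i_{r+1}=-1$,}
 \end{cases}\label{square}\\
(x_r\delta_r-\delta_rx_{r+1})1_{\ii}=(\delta_rx_r-x_{r+1}\delta_r)1_{\ii}&=
 \begin{cases}
 1_{\ii}&\text{if $i_r=i_{r+1}$,}\\
 0&\text{otherwise,}
 \end{cases}\label{slide}\\
(\delta_r\delta_{r+1}\delta_r-\delta_{r+1}\delta_r\delta_{r+1})1_{\ii}&=
 \begin{cases}
 1_{\ii}&\text{if $i_r=i_{r+2}$ and $i_r\cdot i_{r+1}=-1$,}\\
 0&\text{otherwise.}
 \end{cases}\label{braid}
\end{align}
A weight $\Lambda=\sum_i\lambda_i\cdot i\in\N[I]$ has level $\ell=\sum_i\lambda_i$. The
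cyclotomic quotient $R^\Lambda_\nu$ is obtained from $R(\nu)$ by imposing
\begin{equation}\label{cyc}
x_1^{\lambda_{i_1}}1_{\ii}=0\qquad\text{for all }\ii\in\seq(\nu).
\end{equation}
When $\nu=0$ both rings are $\Bbbk$.

Brundan and Kleshchev \cite{BK} identified the quotients of type $A$, over a field, with
blocks of cyclotomic Hecke algebras. They showed that the dots are nilpotent, and
conjectured that $x_r^\ell=0$ in type $A_\infty$ \cite[Conjecture 2.3]{BK}. Hoffnung and
Lauda \cite[Theorem 2.16]{HL} proved the stronger statement $x_r^{b_r}1_{\ii}=0$, where
$b_r=b_r(\ii)\leq\ell$ is their antigravity bound. Their argument simplifies a bead
configuration by three kinds of moves, and lifts each move to a diagrammatic computation.
Hu and Mathas \cite[Corollary 4.37 and the discussion after it]{HM} later deduced the
conjecture from a bound that also applies in affine type $A$. Their deduction is quick, but
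it rests on seminormal forms and on their identification of a deformation of
$R^\Lambda_\nu$ with a Hecke algebra.

This note proves the theorem of Hoffnung and Lauda from \eqref{square}--\eqref{cyc} alone.
No basis theorem, Hecke algebra or bead move is needed. The coefficient of $u^{-1}$ in
$u^\ell/(u-x)$ is $x^\ell$, so the equation $x^\ell=0$ holds as soon as this series is a
polynomial in $u$. We write the series as a product of two factors, each of which is a
polynomial. The two factors are of the same kind up to a reflection of $\Gamma$, so there
is only one statement to prove.

We prove that statement by induction on the number of strands. Inserting one double
crossing settles every sequence except those ending in a pair $(k+1,k)$. The coefficients
that we wish to kill are central, so their annihilators are two-sided ideals. This reduces
all the remaining sequences to the single sequence $(k+m-1,\dots,k+1,k)$, where the claim
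is a direct calculation.

Several ingredients come from earlier work. The removal of untrapped beads is taken from
\cite{HL}, and Proposition~\ref{chain} is the one-sided case of \cite[Lemma 2.15]{HL}.
Symmetric polynomials in the dots are central by \cite[Theorem 2.9]{KL}. Our treatment of
two neighbouring strands of equal colour is the divided difference argument of
\cite[Lemma 4.2]{KK}; see also \cite[Lemma 2.1]{BK}. All of these are reproved below in the
form we need. The series $F_{\ii}$ of Section~\ref{sec:main} is modelled on the Chern
polynomial of a successive quotient in a tautological flag. That it should be a polynomial
is suggested by Brundan's description of centers through Spaltenstein varieties \cite{Br},
and by the dictionary between dots and Chern classes on quiver varieties (see \cite{HMSW}
and the references there). This geometry serves only as motivation.

Our notation compares with that of the two closest sources as follows, up to the sign
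conventions of \cite{BK}.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & This note & Hoffnung--Lauda & Brundan--Kleshchev\\ \hline
idempotent & $1_{\ii}$ & $1_{\ii}$ & $e(\ii)$\\
dot & $x_r1_{\ii}$ & $x_{r,\ii}$ & $y_re(\ii)$\\
crossing & $\delta_r1_{\ii}$ & $\delta_{r,\ii}$ & $\psi_re(\ii)$\\ \hline
\end{tabular}
\end{center}

\section{Dots in type $A_\infty$}

From now on $I=\Z$, and the neighbours of $i$ are $i-1$ and $i+1$.

\subsection{Trapped beads}

Following Kleshchev and Ram \cite{KR}, picture $\ii$ by dropping beads $1,\dots,m$, in this
order, onto the runners $i_1,\dots,i_m$ of an abacus. Bead $t$ \emph{blocks} bead $s$ from
moving upwards if $s<t$ and $|i_s-i_t|\leq1$.

\begin{defn}
Fix $1\leq r\leq m$. The set of \emph{trapped} positions is the smallest set that contains
$r$ and contains every position blocked by one of its members. Let $S_r(\ii)$ be the set of
colours of the trapped positions. The \emph{antigravity bound} is
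\[
b_r=b_r(\ii)=\sum_{j\in S_r(\ii)}\lambda_j .
\]
\end{defn}

For example, if $\ii=(2,4,1,-1,0,3)$ and $r=5$, then the trapped positions are $1,3,4,5$,
and $b_5=\lambda_{-1}+\lambda_0+\lambda_1+\lambda_2$.

This is the bound defined in \cite{HL}. The trapped beads are those that stay on the abacus
when bead $r$ is anchored and gravity is reversed. The configuration $a_r(\ii)$ of
\cite{HL} keeps one bead on each runner that they occupy, so its support is $S_r(\ii)$.

\subsection{Local identities}

It is convenient to use the signed dots $y_r=\sum_{\ii}(-1)^{i_r}x_r1_{\ii}$. Relation
\eqref{square} then reads
\begin{equation}\label{adj}
\delta_r^21_{\ii}=\pm(y_r-y_{r+1})1_{\ii}\qquad\text{if }|i_r-i_{r+1}|=1 .
\end{equation}
Here and below the value of the sign will not matter. For a polynomial $f$ in
$y_1,\dots,y_m$, let $s_rf$ be obtained by exchanging $y_r$ and $y_{r+1}$, and put
$\partial_rf=(f-s_rf)/(y_r-y_{r+1})$. Applying \eqref{slide} repeatedly gives
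\begin{equation}\label{dd}
\delta_rf1_{\ii}=(s_rf)\delta_r1_{\ii}+
\begin{cases}(-1)^{i_r}(\partial_rf)1_{\ii}&\text{if $i_r=i_{r+1}$,}\\
0&\text{otherwise,}\end{cases}
\end{equation}
and hence
\begin{equation}\label{sandwich}
\delta_rf\delta_r1_{\ii}=
\begin{cases}\pm(\partial_rf)\delta_r1_{\ii}&\text{if $i_r=i_{r+1}$,}\\
(s_rf)\delta_r^21_{\ii}&\text{otherwise.}\end{cases}
\end{equation}
We will also use three observations.
\begin{itemize}
\item[(a)] If polynomials $f_{\ii}$ satisfy $f_{s_r\ii}=s_rf_{\ii}$ for all $r$ and $\ii$,
then $\sum_{\ii}f_{\ii}1_{\ii}$ is central. Indeed, $\partial_rf_{\ii}=0$ whenever
$i_r=i_{r+1}$, so the sum commutes with $\delta_r$ by \eqref{dd}.
\item[(b)] If $i_r=i_{r+1}$, then any two-sided ideal containing $\delta_r1_{\ii}$ contains
$1_{\ii}$, by \eqref{slide}.
\item[(c)] Adding a strand of colour $j$ on the right respects all the relations, so it
defines a non-unital homomorphism $R^\Lambda_\nu\to R^\Lambda_{\nu+j}$. Thus an identity
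$f1_{\ii}=0$ remains true when $\ii$ is extended on the right.
\end{itemize}

\subsection{Descending sequences}

Given a two-sided ideal $J$ of $R^\Lambda_\nu$, say that $\ii$ \emph{survives} if
$1_{\ii}\notin J$.

\begin{prop}\label{rigid}
Let $m\geq2$. If every surviving sequence ends in $(k+1,k)$, then no sequence other than
$(k+m-1,\dots,k+1,k)$ survives.
\end{prop}

\begin{proof}
We compute modulo $J$, and determine the entries from right to left. Suppose that $r\geq2$
and that all surviving sequences have $(i_r,i_{r+1})=(j+1,j)$, for a fixed $j$. It suffices
to show that they all have $i_{r-1}=j+2$.

The sequences $\ii$ and $s_r\ii$ never both survive, so
$\delta_r1_{\ii}=1_{s_r\ii}\delta_r1_{\ii}=0$ for all $\ii$. Thus $\delta_r=0$. By
\eqref{adj} we get $y_r=y_{r+1}$, and therefore $y_r$ commutes with $\delta_{r-1}$.

Next we show that $\delta_{r-1}=0$. If $i_{r-1}\neq i_r$, then $\ii$ and $s_{r-1}\ii$ have
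different $r$th entries and cannot both survive, so $\delta_{r-1}1_{\ii}=0$. If
$i_{r-1}=i_r$, then \eqref{sandwich} gives
\[
\delta_{r-1}1_{\ii}=\pm\delta_{r-1}y_r\delta_{r-1}1_{\ii}=\pm y_r\delta_{r-1}^21_{\ii}=0 .
\]

Now let $\ii$ survive. Since $\delta_{r-1}=0$, observation (b) and \eqref{square} force
$i_{r-1}$ to be a neighbour of $i_r=j+1$, and \eqref{braid} excludes $i_{r-1}=i_{r+1}=j$.
Hence $i_{r-1}=j+2$.
\end{proof}

\begin{prop}\label{chain}
If $\ii=(k+m-1,\dots,k+1,k)$, then $y_s^{\lambda_{i_1}+\dots+\lambda_{i_s}}1_{\ii}=0$ in
$R^\Lambda_\nu$ for $1\leq s\leq m$.
\end{prop}

\begin{proof}
For $s=1$ this is \eqref{cyc}. For $s>1$, pull strand $s$ to the far left and back. Its
colour differs from $i_1,\dots,i_{s-1}$, and among these only $i_{s-1}$ is a neighbour of
it. So \eqref{cyc}, \eqref{dd}, \eqref{square} and \eqref{adj} give
\[
0=\delta_{s-1}\cdots\delta_1\,y_1^{\lambda_{i_s}}\,\delta_1\cdots\delta_{s-1}1_{\ii}
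 =\pm\,y_s^{\lambda_{i_s}}(y_s-y_{s-1})1_{\ii}.
\]
Therefore $y_s^{\lambda_{i_s}+c}1_{\ii}=y_s^{\lambda_{i_s}}y_{s-1}^c1_{\ii}$ for all
$c\geq0$. Take $c=\lambda_{i_1}+\dots+\lambda_{i_{s-1}}$ and use induction on $s$.
\end{proof}

\subsection{The main theorem}\label{sec:main}

Fix $k\in\Z$ and put $\lambda_{\geq k}=\sum_{j\geq k}\lambda_j$. For a sequence $\ii$ of
length $m$ define
\[
F_{\ii}=u^{\lambda_{\geq k}}\,
\frac{\prod_{s:\,i_s=k-1}(u-y_s)}{\prod_{s:\,i_s=k}(u-y_s)}
\ \in\ \Z[y_1,\dots,y_m]((u^{-1})),
\]
where $u$ is a central variable and $(u-y)^{-1}=\sum_{n\geq1}y^{n-1}u^{-n}$. We apply
\eqref{sandwich} to such series coefficient by coefficient. A series in
$R^\Lambda_\nu((u^{-1}))$ is a \emph{polynomial} if all negative powers of $u$ have
coefficient zero. Write $\ii'$ and $\ii''$ for $\ii$ with its last entry, respectively its
last two entries, deleted.

\begin{lem}\label{poly}
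For every $\ii\in\seq(\nu)$, the series $F_{\ii}1_{\ii}$ and $u^\ell F_{\ii}^{-1}1_{\ii}$
are polynomials over $R^\Lambda_\nu$.
\end{lem}

\begin{proof}
Relabelling each vertex $j$ as $-j$, in $\Lambda$ as well as in $\nu$, preserves the
relations and the elements $y_s$. It turns the second series for $k$ into the first series
for $1-k$. So it is enough to treat $F_{\ii}1_{\ii}$.

We use induction on $m$, the case $m=0$ being clear. Let $m\geq1$. By the induction
hypothesis and (c), $F_{\ii'}1_{\ii}$ is a polynomial for every $\ii\in\seq(\nu)$, and so
is $F_{\ii''}1_{\ii}$ if $m\geq2$. Fix $n\geq1$, and let $z$ be the coefficient of $u^{-n}$
in $\sum_{\ii}F_{\ii}1_{\ii}$. We must show that $z=0$. By (a), $z$ is central, so its
annihilator $J$ is a two-sided ideal. A sequence $\ii$ survives modulo $J$ exactly when
$z1_{\ii}\neq0$.

If $i_m\neq k$, then $F_{\ii}$ equals $F_{\ii'}$ or $(u-y_m)F_{\ii'}$, so $z1_{\ii}=0$.

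Suppose that $i_m=k$ and $m\geq2$. Put $\delta=\delta_{m-1}$ and $\jj=s_{m-1}\ii$. Since
$F_{\jj'}1_{\jj}$ is a polynomial, so is
\[
T=\delta\,F_{\jj'}1_{\jj}\,\delta=\delta\,\frac{F_{\ii''}}{u-y_{m-1}}\,\delta1_{\ii}.
\]
Evaluating $T$ with \eqref{sandwich}, \eqref{square} and \eqref{adj}, we find
\begin{align*}
T&=\frac{F_{\ii''}}{u-y_m}\,1_{\ii}=F_{\ii}1_{\ii}
 &&\text{if }|i_{m-1}-k|>1,\\
T&=\pm\frac{(y_m-y_{m-1})F_{\ii''}}{u-y_m}\,1_{\ii}=\pm(F_{\ii}-F_{\ii''})1_{\ii}
 &&\text{if }i_{m-1}=k-1,\\
T&=\pm\frac{F_{\ii''}}{(u-y_{m-1})(u-y_m)}\,\delta1_{\ii}=\pm F_{\ii}\,\delta1_{\ii}
 &&\text{if }i_{m-1}=k.
\end{align*}
Take the coefficient of $u^{-n}$. In the first two cases we get $z1_{\ii}=0$. In the third
we get $z\delta1_{\ii}=0$, and then $z1_{\ii}=0$ by (b).

Thus every surviving sequence ends in $k$, and ends in $(k+1,k)$ if $m\geq2$. By
Proposition~\ref{rigid}, the only possible survivor is $\ii=(k+m-1,\dots,k)$. For this
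sequence $F_{\ii}=u^{\lambda_{\geq k}}/(u-y_m)$, so
$z1_{\ii}=y_m^{\lambda_{\geq k}+n-1}1_{\ii}$. This vanishes by Proposition~\ref{chain}.
Hence no sequence survives, and $z=0$.
\end{proof}

\begin{thm}[Hoffnung--Lauda]\label{main}
For all $\Lambda\in\N[I]$, $\ii\in\seq(\nu)$ and $1\leq r\leq m$, we have
$x_r^{b_r(\ii)}1_{\ii}=0$ in $R^\Lambda_\nu$.
\end{thm}

\begin{proof}
First suppose that $r=m$ and that all positions are trapped. The presentation of
$R^\Lambda_\nu$ involves $\lambda_j$ only for colours $j$ occurring in $\ii$. We may
therefore set the other $\lambda_j$ to zero, so that $b_m=\ell$. Take $k=i_m$. Then
$F_{\ii}=F_{\ii'}/(u-y_m)$, and so
\[
\frac{u^\ell}{u-y_m}\,1_{\ii}
=\bigl(F_{\ii}1_{\ii}\bigr)\bigl(u^\ell F_{\ii'}^{-1}1_{\ii}\bigr).
\]
Both factors on the right are polynomials, by Lemma~\ref{poly} and (c). The coefficient of
$u^{-1}$ on the left is $y_m^\ell1_{\ii}=\pm x_m^{b_m}1_{\ii}$, which is therefore zero.

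In general, let $\jj$ be the subsequence of $\ii$ formed by the $p$ trapped positions, and
let $\hh$ be the complementary subsequence. Position $r$ gives the last entry of $\jj$, and
this entry traps all of $\jj$. Hence $b_p(\jj)=b_r(\ii)$; call this number $b$. The first
case and (c) give $x_p^b1_{\jj\hh}=0$.

If $s<t$ with $t$ trapped and $s$ untrapped, then $i_s\cdot i_t=0$. So we can carry $\ii$ to
$\jj\hh$ by a product $w$ of crossings whose two colours always have pairing zero. Let
$\bar w$ be the same product in reverse order. By \eqref{square} and \eqref{slide},
\[
x_r^b1_{\ii}=x_r^b\,\bar w\,w1_{\ii}=\bar w\,x_p^b1_{\jj\hh}\,w=0.\qedhere
\]
\end{proof}

Since $b_r(\ii)\leq\ell$, the conjecture of Brundan and Kleshchev follows.

\begin{cor}
In type $A_\infty$, if $\Lambda$ has level $\ell$, then $x_r^\ell=0$ in $R^\Lambda_\nu$ for
every $r$.
\end{cor}

\begin{rem}
The argument does not use the grading. Choose monic polynomials $a_j\in\Bbbk[u]$ of degree
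$\lambda_j$, and replace \eqref{cyc} by $a_{i_1}(y_1)1_{\ii}=0$. Substituting $a_j(u)$ for
$u^{\lambda_j}$ and $a_j(y_s)$ for $y_s^{\lambda_j}$ throughout, the same proof gives
\[
\prod_{j\in S_r(\ii)}a_j(y_r)\,1_{\ii}=0 .
\]
It does use the shape of $\Gamma$. Proposition~\ref{rigid} needs each vertex to have at
most two neighbours, and the factorization of $u^\ell$ needs each edge to cut $\Gamma$ in
two. In particular, we do not recover the bounds of \cite{HM} in affine type $A$.
\end{rem}

\end{document}
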